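# A short proof of Lundberg's lower bound for limit cycles of random vector fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lundberg proved that a planar vector field with independent Kostlan components of degree $d$ has at least $c_0d$ limit cycles on average. We give a short, self-contained proof by looking for cycles much smaller than the natural scale of the field. The quadratic Taylor polynomial at a point has a robust cycle of relative size $\varepsilon$ with probability at least $c\varepsilon^8$. The Taylor remainder is too large with probability at most $C\varepsilon^9$. Subtracting gives the theorem, for every $d\ge2$ and for hyperbolic cycles. The same lemma gives a quadratic lower bound for the real Fubini–Study ensemble.

## 1. Introduction

The Kostlan (or Kostlan–Shub–Smale) vector field of degree $d$ is

$$
F(x,y)=\sum_{j+k\le d}\sqrt{\frac{d!}{(d-j-k)!\,j!\,k!}}\;\xi_{jk}\,x^jy^k ,
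$$

where the $\xi_{jk}$ are independent standard Gaussian vectors in $\mathbb R^2$. Its two components are independent Kostlan polynomials, each with covariance $(1+z\cdot z')^d$ for $z,z'\in\mathbb R^2$.

A *limit cycle* is an isolated periodic orbit. A periodic orbit is *hyperbolic* if the derivative of its return map is not $1$. Such an orbit is a limit cycle.

**Theorem A** (Lundberg [L, Theorem 1.2]). *There is an absolute constant $c_0>0$ such that the number $N_d$ of limit cycles of $F$ satisfies*

$$\mathbb E N_d\ge c_0\,d\qquad\text{for all } d\ge2 .$$

The statement in [L] says "for all $d$", but $d=1$ must be excluded because $N_1=0$. Indeed, the time average of a periodic solution of an affine system is an equilibrium, and dilation about that point gives a continuum of periodic orbits.

### Known proofs

I know of two proofs, both in [L, §3]. Both move an annulus of size $d^{-1/2}$ around the plane by projective maps and keep track of the resulting elliptical annuli and their normals. They show that, with probability bounded below, such an annulus is a trapping region without equilibria. The Poincaré–Bendixson theorem and the analyticity of the return map then give a limit cycle. The two proofs differ in the probability estimate.

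1. Lundberg's proof adapts the barrier method of Nazarov and Sodin [NS]. It constructs a cubic barrier field that depends on $d$ and on the position. It normalizes the barrier in the Fischer norm, checks its transversality, and splits it off from $F$. The remainder is controlled by symmetrization and a sup-norm estimate.

2. The shorter proof is due to the referee of [L] and appears there as a remark. It replaces the barrier by a theorem of Lerario and Stecconi [LS]: rescaled Kostlan fields converge in law in $C^\infty$, and the limit gives positive probability to the relevant open sets.

Both arguments are written for sufficiently large $d$.

### What is new

The new step is Lemma 2. It says that a random vector field has a limit cycle with probability bounded below if its Taylor coefficients of order at most two at one point have a density bounded below and its $C^3$ norm has a bounded ninth moment. Its proof is Taylor's formula and Markov's inequality, and it assumes neither Gaussianity nor independence.

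As a result, we need no barrier or Fischer norm, no scaling limit or support theorem, no elliptical annuli, and no Poincaré–Bendixson theorem. From the theory of differential equations we use only the $C^1$ dependence of solutions on the data. All $d\ge2$ are treated at once, and the cycles obtained are hyperbolic.

Section 2 is the entire proof of Theorem A. Section 3 is a separate application. It proves a quadratic bound for the real Fubini–Study ensemble, which was suggested in [L, §6.1].

Some ingredients are borrowed. Comparing a random field with a stable model on many disjoint discs and adding the probabilities is the common framework of [NS], [GW] and [L]. Identity (3) is a coordinate form of the orthogonal invariance of the Kostlan ensemble. The term-by-term bound in §2.3 is of the same kind as the sup-norm estimate in [L]. The field in Lemma 1 belongs to Qin's classical family of quadratic systems with a circular limit cycle [Q].

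## 2. Proof of Theorem A

Let $D=\{u\in\mathbb R^2:|u|\le2\}$, and let $\|\cdot\|_k$ be the $C^k$ norm on $D$. For $\alpha=(j,k)$ write $|\alpha|=j+k$ and $u^\alpha=u_1^ju_2^k$. The letter $C$ denotes absolute constants. Multiplying a vector field by a smooth positive function changes neither its orbits nor their return maps.

### 2.1. One quadratic field

Put

$$B(x,y)=(x+2)\,(-y,\,x)+(x^2+y^2-1,\;0).$$

Thus $B(u)=\sum_{|\alpha|\le2}b_\alpha u^\alpha$, with $b_\alpha\in\mathbb R^2$ and $|b_\alpha|\le2$.

**Lemma 1.** *There is $\delta>0$ such that every $C^1$ field $V$ with $\|V-B\|_1\le\delta$ has a hyperbolic limit cycle in the interior of $D$.*

*Proof.* In a thin annulus around the unit circle, the orbits of $B$ satisfy, in polar coordinates,

$$\frac{dr}{d\theta}=\frac{(r^2-1)\cos\theta}{2+r\cos\theta-(r-r^{-1})\sin\theta},$$

and the denominator, which is $\dot\theta$, is positive. Since $r\equiv1$ is a solution, the return map $\Pi:r(0)\mapsto r(2\pi)$ fixes $1$. The variational equation gives

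$$\log\Pi'(1)=\int_0^{2\pi}\frac{2\cos\theta}{2+\cos\theta}\,d\theta=\int_0^{2\pi}\Big(\cos\theta-\frac{\cos^2\theta}{2+\cos\theta}\Big)d\theta<0 .$$

So $\Pi$ maps a small closed interval $I$ centred at $1$ into its interior, with $0<\Pi'<1$ on $I$. If $V$ is $C^1$-close to $B$, its return map is $C^1$-close to $\Pi$ on $I$ and therefore has the same two properties. Its fixed point gives the cycle. ∎

### 2.2. Small cycles

**Lemma 2.** *Let $G$ be a random $C^3$ vector field on $D$, and let $\sum_{|\alpha|\le2}g_\alpha u^\alpha$ be its quadratic Taylor polynomial at $0$. Suppose that*

* **(a)** *the vector $(g_\alpha)\in\mathbb R^{12}$ has density at least $\kappa>0$ on the set where all $|g_\alpha|\le3$;*
* **(b)** $\mathbb E\|G\|_3^9\le M$.

*Then $G$ has a hyperbolic limit cycle in the interior of $D$ with probability at least $c(\kappa,M)>0$.*

*Proof.* For $0<\varepsilon\le1$ put $G_\varepsilon(u)=\varepsilon^{-2}G(\varepsilon u)$. The map $u\mapsto\varepsilon u$ sends orbits of $G_\varepsilon$ to orbits of $G$. Taylor's formula for $G$ and its first derivatives gives

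$$\|G_\varepsilon-B\|_1\le C\Big(\max_{|\alpha|\le2}\big|\varepsilon^{|\alpha|-2}g_\alpha-b_\alpha\big|+\varepsilon\|G\|_3\Big).$$

By Lemma 1, there is an absolute constant $\gamma\in(0,1]$ such that $G$ has the required cycle whenever

$$\big|g_\alpha-\varepsilon^{2-|\alpha|}b_\alpha\big|\le\gamma\,\varepsilon^{2-|\alpha|}\quad\text{for all }|\alpha|\le2 \tag{1}$$

and

$$\|G\|_3\le\gamma/\varepsilon. \tag{2}$$

Condition (1) describes a product of six discs, with radii $\gamma\varepsilon^2,\gamma\varepsilon,\gamma\varepsilon,\gamma,\gamma,\gamma$. This product lies in the set in (a) and has volume $(\pi\gamma^2)^6\varepsilon^8$. By Markov's inequality, (2) fails with probability at most $M\gamma^{-9}\varepsilon^9$. Hence (1) and (2) both hold with probability at least

$$\kappa(\pi\gamma^2)^6\,\varepsilon^8-M\gamma^{-9}\,\varepsilon^9 .$$

This is positive for a small $\varepsilon$ depending only on $\kappa$ and $M$. ∎

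### 2.3. The Kostlan field

Let $d\ge2$ and $h=1/(8\sqrt d)$.

**Claim.** *There is an absolute constant $c_0>0$ such that, for each $a\in\mathbb R^2$ with $|a|\le1$, the field $F$ has a hyperbolic limit cycle in the disc $|z-a|<2h$ with probability at least $c_0$.*

To deduce Theorem A, take the centres $a=(m,n)/(2\sqrt d)$ with integers $0\le m,n\le\sqrt d$. There are more than $d$ of them, and the discs are disjoint. Linearity of expectation gives $\mathbb EN_d\ge c_0d$, even if only hyperbolic cycles are counted.

*Proof of the claim.* For a rotation $R$ of the plane, $R^{-1}F(Rz)$ has the same covariance as $F(z)$, hence the same law. So we may assume that $a=(t,0)$ with $0\le t\le1$. Put

$$s=\sqrt{1+t^2},\qquad \tau=\frac{th}{s^2}\le\frac1{16},\qquad \ell(u)=1+\tau u_1,\qquad w(u)=\frac{u}{\ell(u)} .$$

On $D$ we have $\ell\ge7/8$, $|w|\le3$ and $\|w\|_3\le C$. It suffices to verify (a) and (b), with absolute constants, for

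$$G(u)=\big(s\,\ell(u)\big)^{-d}\,F(a+hu).$$

Completing the square gives

$$1+(a+hu)\cdot(a+hu')=s^2\ell(u)\ell(u')+h^2\big(s^{-2}u_1u_1'+u_2u_2'\big). \tag{3}$$

Write $w=w(u)$ and $w'=w(u')$. By (3), each component of $G$ has covariance

$$\big(1+h^2s^{-4}w_1w_1'+h^2s^{-2}w_2w_2'\big)^d=\sum_{|\alpha|\le d}\sigma_\alpha^2\,w^\alpha (w')^\alpha,
\qquad
\sigma_{jk}^2=\frac{d!\;h^{2j+2k}\,s^{-4j-2k}}{(d-j-k)!\,j!\,k!}.$$

The covariance determines the law of a centred Gaussian field. We may therefore take

$$G(u)=\sum_{|\alpha|\le d}\eta_\alpha\,w(u)^\alpha,\qquad \eta_\alpha\sim N(0,\sigma_\alpha^2I_2)\ \text{ independent}.$$

The multinomial coefficient in $\sigma_\alpha^2$ is at most $d^{|\alpha|}$. For $|\alpha|\le2$ it is at least $d^{|\alpha|}/4$, because $d\ge2$. Since $1\le s^2\le2$, we get

$$\sigma_\alpha\le8^{-|\alpha|}\ \text{ for all }\alpha,\qquad \sigma_\alpha\ge2^{-9}\ \text{ for }|\alpha|\le2. \tag{4}$$

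*Condition (a).* We have $w(u)=u-\tau u_1u+O(|u|^3)$. So $g_\alpha=\eta_\alpha$, except that

$$g_{20}=\eta_{20}-\tau\eta_{10},\qquad g_{11}=\eta_{11}-\tau\eta_{01}.$$

This change of variables has determinant $1$. If all six $|g_\alpha|\le3$, then all six $|\eta_\alpha|\le4$. By (4), the joint Gaussian density of these $\eta_\alpha$ is bounded below there by an absolute positive constant.

*Condition (b).* The chain rule gives $\|w^\alpha\|_3\le C(1+|\alpha|)^3\,3^{|\alpha|}$. By the triangle inequality in $L^9$ and (4),

$$\big(\mathbb E\|G\|_3^9\big)^{1/9}\le C\sum_{\alpha}\sigma_\alpha\|w^\alpha\|_3\le C\sum_{n\ge0}(n+1)^4\Big(\frac38\Big)^n<\infty .$$

Lemma 2 now gives the claim, and Theorem A is proved. ∎

## 3. A further application: the real Fubini–Study ensemble

Let $H_d$ be the space of real homogeneous polynomials of degree $d$ in three variables, viewed as functions on $S^2$. Give it the $L^2$ norm $\|\cdot\|$ of normalized area. Let $P,Q$ be independent standard Gaussian vectors in $H_d$. The real Fubini–Study field is $(P(x,y,1),\,Q(x,y,1))$.

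**Theorem B.** *There is an absolute constant $c_1>0$ such that, for all $d\ge2$, this field has on average at least $c_1d^2$ hyperbolic limit cycles.*

*Proof.* Let $\nu(z)=(z,1)/\sqrt{1+|z|^2}\in S^2$. Fix $|a|\le1$, and for $f\in H_d$ put

$$Tf(u)=d^{-1}f\Big(\nu\big(a+\tfrac{u}{8d}\big)\Big),\qquad u\in D .$$

Then $G=(TP,TQ)$ is a positive multiple of the field at $a+u/(8d)$. There are more than $d^2$ disjoint open discs of radius $1/(4d)$ with centres in the unit disc. So it again suffices to verify (a) and (b) with absolute constants.

*Condition (b).* By rotation invariance, the squares of an orthonormal basis of $H_d$ sum to the constant $\dim H_d\le4d^2$. Hence $\sup|f|\le2d\|f\|$.

The infinitesimal rotations about the three coordinate axes act on $H_d$ as skew-symmetric operators with eigenvalues $ik$, $|k|\le d$. Their norms are therefore at most $d$. In the chart $\nu$, the derivatives $\partial_x,\partial_y$ are combinations of these three operators with fixed smooth coefficients. It follows that

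$$\|Tf\|_4\le C\|f\|. \tag{5}$$

Thus each $\partial^\beta G(u)$ with $|\beta|\le4$ is a centred Gaussian vector of bounded variance. Taking expectations in the Sobolev inequality $\|G\|_3^9\le C\sum_{|\beta|\le4}\int_D|\partial^\beta G|^9$ gives (b).

*Condition (a).* Let $Jf\in\mathbb R^6$ list the Taylor coefficients of $Tf$ at $0$ of order at most two. By (5), $\|J\|\le C$. The vectors $JP$ and $JQ$ are independent centred Gaussians with covariance $JJ^*$. It is enough to find a right inverse of $J$ of bounded norm, since then $C^{-1}I\le JJ^*\le CI$.

Choose orthonormal coordinates $(X,Y,Z)$ with $\nu(a)=(0,0,1)$, and write $Z=\cos\varphi$ with $0\le\varphi\le\pi$. Let $n=\lfloor(d+2)/4\rfloor\ge d/5$, and take the Jackson kernel

$$K=\Big(\frac{\sin n\varphi}{n\sin\varphi}\Big)^4\le C(1+d\sin\varphi)^{-4}.$$

It is an even polynomial in $Z$ of degree $4n-4\le d-2$, and it equals $1$ at $Z=1$. For $\alpha=(j,k)$ with $|\alpha|\le2$, set

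$$f_\alpha=d^{\,1+|\alpha|}X^jY^kZ^{e}K,\qquad e\in\{0,1\},\quad e\equiv d-|\alpha|\pmod 2 .$$

Every monomial of $f_\alpha$ has degree at most $d$ and of the same parity as $d$. Since $X^2+Y^2+Z^2=1$, it follows that $f_\alpha\in H_d$. Moreover,

$$\|f_\alpha\|^2\le Cd^2\int_0^\pi(1+d\sin\varphi)^{-4}\sin\varphi\;\mathrm d\varphi\le C .$$

Finally, $Tf_\alpha(u)=(Au)^\alpha+O(|u|^{|\alpha|+1})$. Here $8A$ is the derivative of $\nu$ at $a$, viewed as a map onto the $(X,Y)$-plane, so $\|A^{-1}\|\le C$. The $6\times6$ matrix with columns $Jf_\alpha$ is therefore block triangular, its entries are bounded, and its diagonal blocks have bounded inverses. So it has a bounded inverse. Together with $\|f_\alpha\|\le C$, this gives the required right inverse of $J$. ∎
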